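\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{phenomenon}[theorem]{Phenomenon}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\tau_{\mathrm{match}}}
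\newcommand{\tr}{\tau_{\mathrm{rank}}}
\newcommand{\Tm}{T_{\mathrm{match}}}
\newcommand{\Tr}{T_{\mathrm{rank}}}

\title{On the Rank and Matchings of Arbitrary Sparse Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rank of a random matrix with $m$ rows over an arbitrary field, assuming only that each entry is non-zero with probability at most $p$ given all the other entries. Suppose that the columns are independent and arrive in random order. We prove that if $p=o(1/\log^2 m)$, then the matrix reaches full row rank within a factor $1+o(1)$ of the time at which its rows can first be matched to distinct columns. This holds for every profile of entry probabilities and every choice of non-zero values. It follows from a dimension-free inequality, valid also for dependent columns: after a random fraction of the columns of order $1/a$ is erased, the expected corank is at most $e^{O(pa^2)}$ times the expected number of unmatched rows. We also determine the multiplicity of any fixed eigenvalue of a sparse random graph, up to an error $O(n\sqrt p)$, in terms of matching polynomials. Finally, we bound the decoding error of sparse random gradient codes.
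\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a random $m\times n$ matrix over a field $\F$. Let $H(A)$ be the bipartite graph that joins row $i$ to column $j$ when $A_{ij}\neq 0$, and let $\nu(A)$ be the size of its largest matching. Every non-zero minor has a non-zero term, so $\rank(A)\le\nu(A)$. By the defect form of Hall's theorem, this says that
\begin{equation}\label{eq:hall}
\corank(A):=m-\rank(A)\ \ge\ \df(A):=m-\nu(A)=\max_{S\subseteq[m]}\big(|S|-|N(S)|\big),
\end{equation}
where $N(S)$ is the neighborhood of the set of rows $S$ in $H(A)$. Much of the work on the rank of sparse random matrices supports the following principle.

\begin{phenomenon}\label{phe:hall}
The rows of a sparse random matrix are rarely more dependent than Hall's condition forces them to be.
\end{phenomenon}

The sharpest results concern Erd\H{o}s--R\'enyi graphs and square Bernoulli matrices over $\R$. Costello and Vu \cite{CV} proved that the analogue of \eqref{eq:hall} for $\mathbb G(n,p)$ is an equality with high probability when $p=\Omega(\log n/n)$. DeMichele, Glasgow and Moreira \cite{DGM} reached all $p=\omega(1/n)$ in both models, by showing that Karp--Sipser leaf removal accounts for the whole corank. For $p=c/n$ with $c\neq e$, Glasgow, Kwan, Sah and Sawhney \cite{GKSS} found the exact rank, and showed that it is within a bounded distance of the matching bound. Addario-Berry and Eslava \cite{AE} proved hitting time theorems for invertibility.

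A second line of work allows other fields and other degree distributions. Over $\F_2$, the threshold for $k$-XORSAT equals the threshold for cuckoo hashing, which is a matching problem \cite{DGMMPR,PS}. Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} proved that \eqref{eq:hall} is tight up to $o(n)$ for matrices with prescribed degree distributions. A condition for full row rank in that model was found in \cite{CGHLMR}. Asymptotic formulas for symmetric matrices appear in \cite{BLS} over $\R$, and in \cite{HMZ1,HMZ2} over general fields.

All of these models are invariant under permuting the vertices, and the proofs make use of this, often by computing the two sides of \eqref{eq:hall} separately. For a general profile of entry probabilities, there is no formula for either side. The matrix may have many blocks, bottlenecks at many scales, or a geometry. It is then natural to ask whether Phenomenon~\ref{phe:hall} is a feature of homogeneous models, or a consequence of sparsity alone. We show that sparsity is enough, once a small amount of slack is allowed in the number of columns.

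\begin{definition}[Sparsity]\label{def:sparse}
Let $0<p<1$. A random matrix $A$ is \emph{$p$-sparse} if for every position $(i,j)$, almost surely
\[
\Pr\big[A_{ij}\neq0 \,\big|\, (A_{k\ell})_{(k,\ell)\neq(i,j)}\big]\le p .
\]
\end{definition}

This includes every matrix with independent entries that are non-zero with probabilities $p_{ij}\le p$. Thus it includes the percolated bi-adjacency matrix of any bipartite graph, with any weights. The class is closed under mixtures. It is also closed under conditioning on an event that is preserved by setting entries to zero, such as having large girth. There is no assumption on the number of columns, on the degrees, or on the field.

Give the columns of $A$ independent arrival times, uniform in $[0,1]$ and independent of $A$. Let $A_\theta$ be the matrix obtained by setting to zero the columns that arrive after time $\theta$. Define
\[
\tm=\min\{\theta:\df(A_\theta)=0\},\qquad \tr=\min\{\theta:\corank(A_\theta)=0\},
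\]
with $\min\emptyset=\infty$. By \eqref{eq:hall}, $\tm\le\tr$. Our main result is that the two times are asymptotically equal.

\begin{theorem}[Hitting time for full rank]\label{thm:hitting}
Let $A$ be a $p$-sparse matrix over any field, with $m\ge2$ rows and independent columns. For every $\eps\in(0,1]$,
\[
\Pr\big[e^{\eps}\tm<\min(\tr,1)\big]\le 400\left(\frac{p\log^2m}{\eps^4}\right)^{1/3}.
\]
\end{theorem}

The statement is simplest when there is an unlimited supply of columns.

\begin{corollary}[Independent and identically distributed columns]\label{cor:iid}
Let $v_1,v_2,\dots$ be independent copies of a $p$-sparse random vector in $\F^m$, with $m\ge 2$. Let $\Tr$ be the least $t$ such that $v_1,\dots,v_t$ span $\F^m$. Let $\Tm$ be the least $t$ such that $\nu(v_1,\dots,v_t)=m$, and suppose that it is almost surely finite. If $p\log^2m\to0$, then $\Tr/\Tm\to1$ in probability, uniformly over the field and the distribution.
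\end{corollary}

In the language of coding, the number of symbols needed to decode any such fountain code by Gaussian elimination is determined to first order by Hall's condition.

The comparison is also very precise while many rows are still unmatched.

\begin{theorem}[Rank at typical times]\label{thm:average}
Let $A$ be a $p$-sparse matrix with $m$ rows over any field. Then
\[
\int_0^1\E\big[\nu(A_\theta)-\rank(A_\theta)\big]\,\frac{d\theta}{\theta}\le\frac{pm}{1-p}.
\]
\end{theorem}

In particular, if $p=O(1/m)$, then at a uniformly random time the rank is within $O(1)$ of the matching number in expectation. This is the precision that \cite{GKSS} obtains for Bernoulli matrices over $\R$, here for every profile and every field, at the price of averaging over time.

Theorem~\ref{thm:hitting} cannot be deduced from an additive estimate of this kind, because $pm$ may be very large while we must exclude even a single dependency. Our main tool is a multiplicative inequality in which the dimensions of the matrix do not appear. For $\theta\in(0,1]$ and $a>0$, let
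\[
\Theta=\Theta(\theta,a)=\theta\,U^{1/a},
\]
where $U$ is uniform in $[0,1]$ and independent of everything else. Thus $\Theta\le\theta$, and
\begin{equation}\label{eq:tail}
\Pr[\Theta<e^{-\eps}\theta]=e^{-a\eps}\qquad\text{for all }\eps>0 .
\end{equation}

\begin{theorem}[Comparison of corank and deficiency]\label{thm:compare}
Let $A$ be a $p$-sparse matrix over any field. Let $\theta\in(0,1]$, and let $a>0$ satisfy $p(a+1)<1$. Then
\begin{equation}\label{eq:compare}
\E\df(A_\Theta)\ \le\ \E\corank(A_\Theta)\ \le\ \exp\left(\frac{pa(a+1)}{1-p(a+1)}\right)\E\df(A_\Theta).
\end{equation}
In particular, if $a\ge1$ and $pa^2\le1/8$, then
\begin{equation}\label{eq:relative}
\E\big[\nu(A_\Theta)-\rank(A_\Theta)\big]\le4pa^2\,\E\df(A_\Theta).
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:relative} gives exact rank formulas in the range of densities considered in \cite{DGM}. Fix $\eps>0$, let $p=d/m$ with $d\to\infty$ and $d\le\sqrt m$, and suppose that $\E\df(A_{e^{-\eps}\theta})\le m/d^2$. Take $a=2\eps^{-1}\log d$. By \eqref{eq:tail}, the right side of \eqref{eq:relative} is $O(\log^2d/d)$. Hence $\rank(A_\Theta)=\nu(A_\Theta)$ with high probability.
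\end{remark}

\begin{remark}
The conditioning in Definition~\ref{def:sparse} is needed. If each column is a uniformly random vector of weight four in $\F_2^m$, then each entry is non-zero with probability $4/m$, but the rows always sum to zero. Some slack in the number of columns is needed as well. A square Bernoulli matrix with $p=m^{-1/2}$ has a perfect matching with high probability, yet it is singular over $\F_2$ with probability bounded away from zero \cite{Cooper}.
\end{remark}

\begin{remark}
Because of this slack, our theorems do not decide whether a \emph{square} matrix with an arbitrary profile is invertible. They do not contain the results of \cite{DGM,GKSS} on square or symmetric matrices at a fixed density. We expect that over $\R$, slack in the entry probabilities can replace slack in the number of columns, and that $p=o(1)$ suffices in Corollary~\ref{cor:iid}. We do not prove either statement.
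\end{remark}

\subsection{Additional Results}

A variant of the method applies to adjacency matrices, and to every eigenvalue, though only with an additive error. Call a random graph \emph{$p$-sparse} if each pair is an edge with probability at most $p$, given all the other pairs. Recall that the matching polynomial of an $n$-vertex graph $G$ is $\mu_G(t)=\sum_k(-1)^k m_k t^{n-2k}$, where $m_k$ is the number of matchings with $k$ edges. For $\lambda\in\R$, define
\[
\kappa_\lambda(G)=\min_{C}\ \big(\text{multiplicity of }\lambda\text{ as a root of }\mu_{G-V(C)}\big),
\]
where $C$ ranges over collections of vertex-disjoint cycles of $G$, including the empty collection. Li, Magee, Sabri and Thomas \cite{LMST} showed that the common roots of these polynomials are the eigenvalues of the maximal abelian cover of $G$.

\begin{theorem}[Eigenvalue multiplicities]\label{thm:eigen}
Let $G$ be a $p$-sparse random graph on $n$ vertices, and let $\lambda\in\R$. Then $\dim\ker(A(G)-\lambda I)\ge\kappa_\lambda(G)$, and
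\[
\E\big[\dim\ker(A(G)-\lambda I)-\kappa_\lambda(G)\big]\le12\,n\sqrt p .
\]
\end{theorem}

For $p=O(1/n)$ the error is $O(\sqrt n)$, with no exceptional densities. For comparison, the masses of the atoms of the limiting spectral measure of locally tree-like graphs were studied by Salez \cite{Salez}. Such limits determine multiplicities up to $o(n)$.

In Section~\ref{sec:gc} we also bound the number of rows that take part in a dependency. This controls the decoding error of gradient codes, which was the application considered in \cite{DGM}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. For a matrix $M$, let $M_j$ be its $j$th column, and let $M^{-j}$ be $M$ with that column set to zero. Let $M[ij\leftarrow t]$ be $M$ with its $(i,j)$ entry replaced by $t$. The $i$th standard basis vector is $e_i$, and $A(G)$ is the adjacency matrix of a graph $G$. Logarithms are natural, and $p'=p/(1-p)$. To avoid questions of measurability, random matrices are assumed to take countably many values.

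We often use the Margulis--Russo formula. Let $\phi$ be a bounded function of finitely many independent Bernoulli$(s)$ bits, and of further randomness independent of them. Then $\frac{d}{ds}\E\phi$ is the sum, over the bits, of the expected change in $\phi$ when that bit is switched from $0$ to $1$.

\subsection{Outline}
Section~\ref{sec:overview} describes the ideas behind the proofs. Section~\ref{sec:mixed} contains the linear algebra, which we use in Section~\ref{sec:compare} to prove Theorems~\ref{thm:average} and \ref{thm:compare}. We deduce Theorem~\ref{thm:hitting} and Corollary~\ref{cor:iid} in Section~\ref{sec:hitting}. Theorem~\ref{thm:eigen} is proved in Section~\ref{sec:eigen}.

\section{Technical Overview}\label{sec:overview}

\subsection{Overview of Theorem~\ref{thm:average} and Theorem~\ref{thm:compare}}
We never compute the rank or the matching number, and we take no union bound over kernel vectors. Instead we interpolate between the two quantities. If the non-zero entries of $A$ are replaced by distinct indeterminates, the rank becomes $\nu(A)$ \cite{Edmonds}. So we let each entry keep its value with probability $\sigma$, and make it an indeterminate otherwise. Let $f(\theta,\sigma)$ be the expected corank of the resulting matrix at time $\theta$. Let $h(\theta,\sigma)$ be the expected number of rows that take part in a dependency. The proof rests on two inequalities between these functions.

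\smallskip
\noindent\textbf{Cancellations are controlled by erasures.} Suppose that giving the entry $(i,j)$ its true value lowers the rank. We show that, in the matrix without this entry, erasing column $j$ would bring row $i$ into a dependency for the first time. The entry is present with probability at most $p$, so
\[
\partial_\sigma f\le p'\,(-\theta\,\partial_\theta h).
\]
As columns are erased, each row enters a dependency at most once. This already gives Theorem~\ref{thm:average}.

\smallskip
\noindent\textbf{Large dependencies are expensive.} The rows that take part in dependencies meet at least as many columns as their rank. Each of these columns is either needed for the rank, or contains an entry that causes a cancellation. Both kinds of column are counted by derivatives of $f$, which gives
\[
h\le f-\theta\,\partial_\theta f+\sigma\,\partial_\sigma f .
\]
This eliminates $h$, and the dimension $m$ with it. The law of $\Theta$ is chosen so that, on averaging, the operator $-\theta\partial_\theta$ costs at most a factor $a$. What remains is an ordinary differential inequality in $\sigma$.

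\smallskip
Several ingredients have close relatives in the literature. Matrices with both numerical and indeterminate entries are the mixed matrices of Murota \cite{Murota}. Averaging a monotone count over an erasure parameter is the idea behind the area theorem of coding theory \cite{MMU}. It is also behind the pinning lemma of Montanari \cite{Montanari}, which is applied to rank problems in \cite{CEGHR}. Comparing two partial derivatives through pivotal events follows Aizenman and Grimmett \cite{AG}.

\subsection{Overview of Theorem~\ref{thm:hitting}}
Theorem~\ref{thm:compare} concerns the expected deficiency, while $\tm$ concerns the event that the deficiency is zero. The Efron--Stein inequality connects them. Once this event has non-negligible probability, a large mean forces a large variance, and hence forces the mean to fall quickly. So the mean is bounded shortly afterwards. By \eqref{eq:relative}, the rank then equals the matching number at almost all later times.

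\subsection{Overview of Theorem~\ref{thm:eigen}}
For a graph, we replace the two entries of an edge by $z$ and $z^{-1}$. If the endpoints of the edge do not interact through the rest of the graph, then $z$ can be removed by rescaling. A pinning argument shows that few pairs of vertices interact.

\section{Mixed Matrices}\label{sec:mixed}

Let $\K=\F(z_{ij}:i\in[m],j\in[n])$, where the $z_{ij}$ are independent indeterminates. A \emph{mixed matrix} is an $m\times n$ matrix whose $(i,j)$ entry is either $z_{ij}$ or an element of $\F$. Ranks are taken over $\K$. Replacing an indeterminate by an element of $\F$ cannot increase the rank, and it decreases the rank by at most one.

Let $L(M)=\{y\in\K^m:y^\top M=0\}$, so that $\dim L(M)=\corank(M)$. Let
\[
Y(M)=\{i\in[m]: y_i\neq0\text{ for some }y\in L(M)\}
\]
be the set of rows that take part in a dependency. For every $j$ we have
\begin{equation}\label{eq:kernel}
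L(M)=\{y\in L(M^{-j}):y^\top M_j=0\},
\end{equation}
and therefore $Y(M)\subseteq Y(M^{-j})$.

\begin{definition}\label{def:three}
Let $M$ be a mixed matrix.
\begin{enumerate}
\item A column $j$ is \emph{essential} if $\rank(M^{-j})<\rank(M)$.
\item A position $(i,j)$ is \emph{critical} if $i\in Y(M^{-j})\setminus Y(M)$.
\item A position $(i,j)$ is \emph{pivotal} if $M_{ij}\in\F\setminus\{0\}$ and $\rank(M[ij\leftarrow z_{ij}])>\rank(M)$.
\end{enumerate}
We write $\ess(M)$, $\crit(M)$ and $\piv(M)$ for the numbers of each.
\end{definition}

\begin{lemma}[Cancellations occur at critical positions]\label{lem:critical}
Let $M$ be a mixed matrix with $M_{ij}=0$, and let $w\in\F\setminus\{0\}$. If $\rank(M[ij\leftarrow w])<\rank(M[ij\leftarrow z_{ij}])$, then $(i,j)$ is critical in $M$.
\end{lemma}

\begin{proof}
Put $L=L(M^{-j})$. By \eqref{eq:kernel}, the corank of $M[ij\leftarrow t]$ is $\dim L$ if $M_j+te_i$ is orthogonal to $L$, and is $\dim L-1$ otherwise. So $M_j+we_i$ is orthogonal to $L$, and $M_j+z_{ij}e_i$ is not. It follows that $e_i$ is not orthogonal to $L$, which means that $i\in Y(M^{-j})$.

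Moreover, $y^\top M_j=-wy_i$ for every $y\in L$. Hence \eqref{eq:kernel} gives $L(M)=\{y\in L:y_i=0\}$, and so $i\notin Y(M)$.
\end{proof}

\begin{lemma}[Size of the dependent set]\label{lem:support}
Every mixed matrix $M$ satisfies
\[
|Y(M)|\le\corank(M)+\ess(M)+\piv(M).
\]
\end{lemma}

\begin{proof}
Every vector of $L(M)$ is supported on $Y=Y(M)$. So the submatrix formed by the rows in $Y$ has rank $|Y|-\corank(M)$, and it has at least this many non-zero columns. It suffices to show that each such column is essential in $M$ or contains a pivotal position.

Let $i\in Y$ and $M_{ij}\neq0$, and suppose that column $j$ is not essential. Then $L(M^{-j})=L(M)$. The vector $M_j$ is orthogonal to this space, and $e_i$ is not. Hence
\[
\rank(M[ij\leftarrow t])=\rank(M)+1\qquad\text{for every }t\in\K\text{ with }t\neq M_{ij}.
\]
If $M_{ij}$ were $z_{ij}$, then the choice $t=0$ would increase the rank by specializing an indeterminate, which is impossible. So $M_{ij}\in\F\setminus\{0\}$, and the choice $t=z_{ij}$ shows that $(i,j)$ is pivotal.
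\end{proof}

\section{Proof of Theorem~\ref{thm:average} and Theorem~\ref{thm:compare}}\label{sec:compare}

\subsection{The Interpolation}
Let $A$ be $p$-sparse, and let $\theta,\sigma\in[0,1]$. Keep each column with probability $\theta$. Call each position \emph{numerical} with probability $\sigma$, and \emph{symbolic} otherwise. All these choices are independent of each other and of $A$. Define a mixed matrix $M$ by
\[
M_{ij}=\begin{cases}
0&\text{if column $j$ is not kept or }A_{ij}=0,\\
A_{ij}&\text{if column $j$ is kept, $A_{ij}\neq0$ and $(i,j)$ is numerical,}\\
z_{ij}&\text{if column $j$ is kept, $A_{ij}\neq0$ and $(i,j)$ is symbolic.}
\end{cases}
\]
Put
\[
f(\theta,\sigma)=\E\corank(M),\qquad h(\theta,\sigma)=\E|Y(M)| .
\]
Both are polynomials in $\theta$ and $\sigma$. When all positions are symbolic, distinct matchings contribute distinct monomials to any minor, so the rank is the matching number. Thus
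\begin{equation}\label{eq:ends}
f(\theta,1)=\E\corank(A_\theta),\qquad f(\theta,0)=\E\df(A_\theta).
\end{equation}

\begin{lemma}[Differential inequalities]\label{lem:pde}
For all $\theta,\sigma\in[0,1]$,
\begin{align}
0\le\partial_\sigma f&\le p'\,(-\theta\,\partial_\theta h),\label{eq:pde1}\\
h&\le f-\theta\,\partial_\theta f+\sigma\,\partial_\sigma f.\label{eq:pde2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal D_{ij}$ be the event that the corank is larger when $(i,j)$ is numerical than when it is symbolic, all other choices being unchanged. This event is independent of the choice made at $(i,j)$. The Margulis--Russo formula in $\sigma$ gives
\begin{equation}\label{eq:russo1}
\partial_\sigma f=\sum_{i,j}\Pr[\mathcal D_{ij}],\qquad\text{and hence}\qquad\sigma\,\partial_\sigma f=\E\piv(M).
\end{equation}
In the same way, since column $j$ is kept with probability $\theta$,
\begin{equation}\label{eq:russo2}
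\begin{split}
-\theta\,\partial_\theta f&=\sum_j\E\big[\corank(M^{-j})-\corank(M)\big]=\E\ess(M),\\
-\theta\,\partial_\theta h&=\sum_j\E\big[|Y(M^{-j})|-|Y(M)|\big]=\E\crit(M).
\end{split}
\end{equation}
Inequality \eqref{eq:pde2} is now the expectation of Lemma~\ref{lem:support}.

For \eqref{eq:pde1}, let $\mathcal C_{ij}$ be the event that $(i,j)$ is critical in $M[ij\leftarrow0]$. By Lemma~\ref{lem:critical}, the event $\mathcal D_{ij}$ implies both $\mathcal C_{ij}$ and $A_{ij}\neq0$. The event $\mathcal C_{ij}$ is determined by the entries of $A$ other than $A_{ij}$, together with choices that are independent of $A$. Since $A$ is $p$-sparse,
\[
\Pr[\mathcal D_{ij}]\le\Pr[\mathcal C_{ij},\,A_{ij}\neq0]\le p'\Pr[\mathcal C_{ij},\,A_{ij}=0]\le p'\Pr[(i,j)\text{ is critical in }M].
\]
The last step holds because $M=M[ij\leftarrow0]$ when $A_{ij}=0$. Summing over $(i,j)$, and using \eqref{eq:russo1} and \eqref{eq:russo2}, proves \eqref{eq:pde1}.
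\end{proof}

\subsection{Proof of Theorem~\ref{thm:average}}
Divide \eqref{eq:pde1} by $\theta$ and integrate. Since $0\le h\le m$,
\[
\int_0^1\partial_\sigma f(\theta,\sigma)\,\frac{d\theta}\theta\le p'\big(h(0,\sigma)-h(1,\sigma)\big)\le p'm .
\]
Now integrate over $\sigma\in[0,1]$ and apply \eqref{eq:ends}.\qed

\subsection{Proof of Theorem~\ref{thm:compare}}
The variable $\Theta$ has density $as^{a-1}/\theta^a$ on $[0,\theta]$. If $\phi$ is a polynomial that is non-negative on $[0,1]$, then integration by parts gives
\begin{equation}\label{eq:parts}
\E\big[-\Theta\,\phi'(\Theta)\big]=-\frac a{\theta^a}\int_0^\theta s^a\phi'(s)\,ds=a\,\E\phi(\Theta)-a\,\phi(\theta)\le a\,\E\phi(\Theta).
\end{equation}
Put $\bar f(\sigma)=\E f(\Theta,\sigma)$ and $\bar h(\sigma)=\E h(\Theta,\sigma)$. Average Lemma~\ref{lem:pde} over $\Theta$, and apply \eqref{eq:parts} to $h$ and to $f$. Since $\sigma\le1$ and $\bar f'\ge0$, we obtain
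\begin{equation}\label{eq:averaged}
\bar f'\le p'a\,\bar h,\qquad \bar h\le(1+a)\bar f+\bar f' .
\end{equation}
The hypothesis $p(a+1)<1$ is equivalent to $p'a<1$. So we may substitute the second inequality into the first and rearrange, which gives
\begin{equation}\label{eq:ode}
\bar f'\le c\,\bar f,\qquad\text{where}\quad c=\frac{p'a(1+a)}{1-p'a}=\frac{pa(a+1)}{1-p(a+1)} .
\end{equation}
Hence $\bar f(1)\le e^c\bar f(0)$. Together with \eqref{eq:ends} and \eqref{eq:hall}, this proves \eqref{eq:compare}.

Suppose that $a\ge1$ and $pa^2\le1/8$. Then $p(a+1)\le1/4$, so
\begin{equation}\label{eq:c}
c\le\tfrac83pa^2\le\tfrac13 .
\end{equation}
Therefore $e^c-1\le ce^{1/3}\le4pa^2$, which proves \eqref{eq:relative}.\qed

\section{Proof of Theorem~\ref{thm:hitting} on the Hitting Time}\label{sec:hitting}

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. Let $X$ be a square-integrable function of independent variables $\xi_1,\dots,\xi_n$. For each $j$, let $X^{(j)}$ be a square-integrable function of the variables other than $\xi_j$. Then $\Var X\le\sum_j\E(X^{(j)}-X)^2$.

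Throughout this section, $g(\theta)=\E\df(A_\theta)$. This is a non-increasing polynomial on $[0,1]$.

\begin{lemma}[Decay of the deficiency]\label{lem:decay}
Suppose that the columns of $A$ are independent, and that $\Pr[\tm\le\theta_1]\ge\eta>0$. If $\theta_1<\theta_2\le1$, then
\[
\int_{\theta_2}^1g(\theta)\,\frac{d\theta}\theta\le\frac1{\eta^2\log(\theta_2/\theta_1)} .
\]
\end{lemma}

\begin{proof}
Fix $\theta\ge\theta_1$, and put $X=\df(A_\theta)$ and $X^{(j)}=\df(A_\theta^{-j})$. The columns of $A_\theta$ are independent, and $X^{(j)}-X\in\{0,1\}$. By Efron--Stein and the first line of \eqref{eq:russo2} with $\sigma=0$,
\[
\Var X\le\sum_j\E\big[X^{(j)}-X\big]=-\theta g'(\theta).
\]
Let $q=\Pr[X>0]$, so that $q\le1-\eta$. Since $X$ is a non-negative integer, we also have $q\le g(\theta)$. If $q>0$, then Cauchy--Schwarz gives $\E X^2\ge g(\theta)^2/q$, and so $\Var X\ge\eta\,g(\theta)^2/q$. If $q=0$, then $g(\theta)=0$. In both cases,
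\[
-\theta g'(\theta)\ge\eta\max\big(g(\theta),\,g(\theta)^2\big)\qquad\text{for }\theta_1\le\theta\le1 .
\]
The quadratic bound says that $(1/g)'\ge\eta/\theta$ while $g>0$. Hence $g(\theta_2)\le1/(\eta\log(\theta_2/\theta_1))$. The linear bound gives $\int_{\theta_2}^1g\,d\theta/\theta\le g(\theta_2)/\eta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Put
\[
a=\frac{6\log m}{\eps},\qquad\eta=\left(\frac{pa^2}{\eps^2}\right)^{1/3}=\left(\frac{36\,p\log^2m}{\eps^4}\right)^{1/3}.
\]
We show that the probability in question is at most $113\eta$. This suffices, as $113\cdot36^{1/3}<400$. We may assume that $\eta<1/2$. Then $a\ge1$ and $pa^2\le1/8$, so \eqref{eq:relative} applies.

We may also assume that $\Pr[\tm\le1]>\eta$. The function $\theta\mapsto\Pr[\tm\le\theta]$ is a polynomial that vanishes at $0$. So there is a $\theta_1>0$ with $\Pr[\tm\le\theta_1]=\eta$. It remains to show that the event
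\[
\mathcal E=\big\{\tm>\theta_1\ \text{ and }\ e^\eps\tm<\min(\tr,1)\big\}
\]
has probability at most $112\eta$. This event is empty unless $e^\eps\theta_1<1$, which we now assume. Put $\theta_2=e^{\eps/6}\theta_1$ and $\theta_3=e^{\eps/3}\theta_1$, and define
\[
w(\theta)=\min\big(1,(\theta/\theta_3)^a\big)-\theta^a,\qquad J=\int_0^1\E\big[\nu(A_\theta)-\rank(A_\theta)\big]\,w(\theta)\,\frac{d\theta}\theta .
\]

\begin{claim}\label{claim:upper}
$J\le28\,pa^2/(\eta^2\eps)$.
\end{claim}

\begin{proof}
For any non-negative measurable function $\phi$, Fubini's theorem gives
\[
\int_{\theta_3}^1\E\,\phi\big(\Theta(s,a)\big)\,\frac{ds}s=\int_0^1\phi(\theta)\left(\int_{\max(\theta,\theta_3)}^1\frac{a\theta^a}{s^{a+1}}\,ds\right)\frac{d\theta}\theta=\int_0^1\phi(\theta)\,w(\theta)\,\frac{d\theta}\theta .
\]
Apply \eqref{eq:relative} with $\Theta=\Theta(s,a)$, and integrate against $ds/s$ over $[\theta_3,1]$. This yields
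\[
J\le4pa^2\int_0^1g(\theta)\,w(\theta)\,\frac{d\theta}\theta .
\]
On $[0,\theta_2]$ we use $g\le m$ and $w\le(\theta/\theta_3)^a$. This range contributes at most $me^{-a\eps/6}/a\le1$ to the integral. On $[\theta_2,1]$ we use $w\le1$ and Lemma~\ref{lem:decay}. This range contributes at most $6/(\eta^2\eps)$. The claim follows, since $\eta^2\eps\le1$.
\end{proof}

\begin{claim}\label{claim:lower}
$J\ge(\eps/4)\Pr[\mathcal E]$.
\end{claim}

\begin{proof}
Suppose that $\mathcal E$ occurs, and let $e^{\eps/3}\tm\le\theta\le e^{2\eps/3}\tm$. Then $\nu(A_\theta)=m>\rank(A_\theta)$. Also $\theta_3\le\theta\le e^{-\eps/3}$, so $w(\theta)\ge1-m^{-2}\ge3/4$. This interval has measure $\eps/3$ under $d\theta/\theta$. The integrand $(\nu(A_\theta)-\rank(A_\theta))w(\theta)$ is always non-negative, so the claim follows on taking expectations.
\end{proof}

Together, the two claims give $\Pr[\mathcal E]\le112\,pa^2/(\eta^2\eps^2)=112\eta$.
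\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Fix $\delta>0$ and $\eps\in(0,1]$, and write $T=\Tm$. Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform variables in $[0,1]$, independent of the vectors. Let $v_k$ arrive at time $U_k$. Since the $v_k$ are independent and identically distributed, this is the process of Theorem~\ref{thm:hitting} for a $p$-sparse matrix with $n$ independent columns. As $n\to\infty$, with probability tending to one we have $T<n$ and $e^\eps\tm=e^\eps U_T<1$.

Condition on a value $T<n$, and let $N$ be the number of arrivals in $(U_T,e^\eps U_T]$. The variable $U_T$ has the Beta$(T,n-T+1)$ distribution. Given $U_T$, the later arrival times form a uniform sample from $[U_T,1]$. Hence
\[
\E[N\mid T]\le(n-T)(e^\eps-1)\,\E\left[\frac{U_T}{1-U_T}\,\middle|\,T\right]=(e^\eps-1)T\le2\eps T .
\]
If $\tr\le e^\eps\tm$, then $\Tr\le T+N$. By Markov's inequality and Theorem~\ref{thm:hitting}, letting $n\to\infty$,
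\[
\Pr\big[\Tr>(1+\delta)\Tm\big]\le400\left(\frac{p\log^2m}{\eps^4}\right)^{1/3}+\frac{2\eps}\delta .
\]
Taking $\eps=(p\log^2m)^{1/7}$ makes the right side tend to zero. Since $\Tr\ge\Tm$, this completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:eigen} on Eigenvalue Multiplicities}\label{sec:eigen}

In this section $\K=\R(z_{ij}:1\le i<j\le n)$. For a graph $G$ on $[n]$, let $A(z)$ be the matrix with entries $z_{ij}$ at $(i,j)$ and $z_{ij}^{-1}$ at $(j,i)$ for each edge $ij$ with $i<j$, and zeros elsewhere. The expansion used in the next lemma is a version of the one of Godsil and Gutman \cite{GG}. See also \cite{LMST}.

\begin{lemma}\label{lem:generic}
The kernel of $A(z)-\lambda I$ over $\K$ has dimension $\kappa_\lambda(G)$.
\end{lemma}

\begin{proof}
Group the permutations in the determinant according to their cycles of length at least three. This gives
\[
\det(tI-A(z))=\sum_C(-1)^{|C|}\,\mu_{G-V(C)}(t)\prod_{\gamma\in C}\big(z^\gamma+z^{-\gamma}\big).
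\]
Here $C$ ranges over collections of vertex-disjoint cycles, and $z^{\pm\gamma}$ are the products of the entries of $A(z)$ along the two orientations of $\gamma$. Distinct collections of oriented cycles give distinct monomials. So $\lambda$ is a root of this polynomial of multiplicity exactly $\kappa_\lambda(G)$.

A non-zero Laurent polynomial does not vanish on the whole torus $\{|z_{ij}|=1\}$. We can therefore find a point of the torus at which both this multiplicity and the rank of $A(z)-\lambda I$ are the same as over $\K$. At that point $A(z)$ is Hermitian, so the multiplicity equals the dimension of the kernel.
\end{proof}

Setting every $z_{ij}$ to $1$ cannot increase the rank, which proves the first assertion of Theorem~\ref{thm:eigen}. For the second, we may assume that $p\le1/4$. Put $\delta=\sqrt p$.

Let $\sigma\in[0,1]$ and $\alpha,\beta\in[0,\delta]$. Form $M$ from $A(z)-\lambda I$ by setting each $z_{ij}$ to $1$ with probability $\sigma$. Declare each vertex \emph{released} with probability $\alpha$, and \emph{pinned} with probability $\beta$. All these choices are independent of each other and of $G$. The \emph{equations at a vertex $i$}, in the unknown $x\in\K^n$, are
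\[
(Mx)_i=0\quad\text{if $i$ is not released},\qquad\qquad x_i=0\quad\text{if $i$ is pinned}.
\]
Let $N(\sigma,\alpha,\beta)$ be the expected dimension of the space of solutions to all the equations. Adding or removing an equation changes this dimension by at most one. So Lemma~\ref{lem:generic} gives
\begin{equation}\label{eq:eigenends}
\E\big[\dim\ker(A(G)-\lambda I)-\kappa_\lambda(G)\big]\le N(1,\alpha,\beta)-N(0,\alpha,\beta)+(\alpha+\beta)n .
\end{equation}

For distinct vertices $i$ and $j$, define the subspace
\[
W_{ij}=\big\{\big(x_i,(Mx)_i\,;\,x_j,(Mx)_j\big): x\text{ satisfies the equations at all }k\notin\{i,j\}\big\}\subseteq\K^2\oplus\K^2 .
\]
Call $i$ and $j$ \emph{coupled} if $W_{ij}$ is not the direct sum of a subspace of the first $\K^2$ and a subspace of the second. This relation is symmetric. It does not depend on whether $i$ and $j$ are released or pinned.

\begin{claim}\label{claim:coupled}
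$\partial_\sigma N\le p'\sum_{i\neq j}\Pr[i\text{ and }j\text{ are coupled}]$, where the sum is over ordered pairs.
\end{claim}

\begin{proof}
Fix $i<j$, and consider the system in which $ij$ is not an edge. Write the vectors of its space $W_{ij}$ as $(x_i,b_i;x_j,b_j)$. Now insert the edge with entries $t$ and $t^{-1}$, where $t\in\K\setminus\{0\}$. The equations at the other vertices do not change. The equations at $i$ and $j$ are a subset, not depending on $t$, of
\[
b_i+tx_j=0,\qquad tb_j+x_i=0,\qquad x_i=0,\qquad tx_j=0 .
\]
If $i$ and $j$ were not coupled, then the map $(x_i,b_i;x_j,b_j)\mapsto(x_i,b_i;tx_j,tb_j)$ preserves $W_{ij}$. It transforms these equations into those for $t=1$. So the dimension of the solution space does not depend on $t$.

Thus setting $z_{ij}=1$ can change the dimension only if $ij$ is an edge, and $i$ and $j$ are coupled in the system without this edge. As in Lemma~\ref{lem:pde}, sparsity bounds the probability of this event by $p'\Pr[i\text{ and }j\text{ are coupled}]$. The change in dimension is at most two, so the claim follows from the Margulis--Russo formula.
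\end{proof}

\begin{claim}\label{claim:few}
For each $\sigma$, the average of $\sum_{i\neq j}\Pr[i\text{ and }j\text{ are coupled}]$ over $(\alpha,\beta)\in[0,\delta]^2$ is at most $8n/\delta$.
\end{claim}

\begin{proof}
Let $d_i\in\{0,1,2\}$ be the dimension of
\[
\big\{(x_i,(Mx)_i):x\text{ satisfies the equations at all }k\neq i\big\},
\]
and put $\Phi(\alpha,\beta)=\sum_i\E d_i\in[0,2n]$. Releasing another vertex cannot decrease $d_i$, and pinning another vertex cannot increase it.

Fix $j\neq i$. Let $d_{ij}^+$, $d_{ij}^0$ and $d_{ij}^-$ be the values that $d_i$ would take if $j$ were, respectively, released but not pinned, neither released nor pinned, and pinned but not released. Then $d_{ij}^+$ is the dimension of the projection of $W_{ij}$ to the first $\K^2$. Also $d_{ij}^-$ is the dimension of the intersection of $W_{ij}$ with the first $\K^2$. If these are equal, then $W_{ij}$ is a direct sum. So $d_{ij}^+-d_{ij}^-\ge1$ whenever $i$ and $j$ are coupled. The Margulis--Russo formula gives
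\[
\partial_\alpha\Phi\ge(1-\beta)\sum_{i\neq j}\E\big[d_{ij}^+-d_{ij}^0\big],\qquad-\partial_\beta\Phi\ge(1-\alpha)\sum_{i\neq j}\E\big[d_{ij}^0-d_{ij}^-\big].
\]
Since $\alpha,\beta\le1/2$, the expected number of coupled ordered pairs is at most $2(\partial_\alpha\Phi-\partial_\beta\Phi)$. Each of $\partial_\alpha\Phi$ and $-\partial_\beta\Phi$ has average at most $2n/\delta$ over the square.
\end{proof}

Integrate Claim~\ref{claim:coupled} over $\sigma\in[0,1]$, and average \eqref{eq:eigenends} over $(\alpha,\beta)\in[0,\delta]^2$. By Claim~\ref{claim:few} and the bound $p'\le4p/3$,
\[
\E\big[\dim\ker(A(G)-\lambda I)-\kappa_\lambda(G)\big]\le\frac{8p'n}\delta+\delta n\le12\,n\sqrt p .
\]
This proves Theorem~\ref{thm:eigen}.\qed

\section{Application to Gradient Codes}\label{sec:gc}

A gradient code \cite{Tandon} assigns $m$ data points to $n$ machines by means of a matrix $A\in\R^{m\times n}$. Machine $j$ returns the combination of gradients given by column $j$, and the server wants the sum of all the gradients. If each machine responds independently with probability $\theta$, then the \emph{decoding error} is
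\[
\err(A_\theta)=\min_{u\in\R^n}\|A_\theta u-\mathbf 1\|_2^2 .
\]
DeMichele, Glasgow and Moreira \cite{DGM} bounded this error for a particular biregular ensemble, by classifying its minimal dependencies. For $p$-sparse assignments, the error can be bounded by a matching problem without any such classification.

\begin{theorem}[Decoding error]\label{thm:gc}
Let $A$ be a $p$-sparse real matrix with $m$ rows. Let $\theta\in(0,1]$ and $\eps>0$, and let $a\ge1$ satisfy $pa^2\le1/8$. Then
\[
\E\err(A_\theta)\le\E|Y(A_\theta)|\le4a\Big(\E\df(A_{e^{-\eps}\theta})+me^{-a\eps}\Big).
\]
The second inequality holds over every field.
\end{theorem}

\begin{proof}
If $i\notin Y(A_\theta)$, then $e_i$ is orthogonal to the left kernel of $A_\theta$, so it lies in the column span. The column span therefore contains the indicator vector of $[m]\setminus Y(A_\theta)$. This vector is at squared distance $|Y(A_\theta)|$ from $\mathbf 1$, which gives the first inequality.

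Erasing columns can only enlarge $Y$, and $\Theta\le\theta$. Hence $\E|Y(A_\theta)|\le\bar h(1)$, in the notation of Section~\ref{sec:compare}. By \eqref{eq:averaged}, \eqref{eq:ode} and \eqref{eq:c},
\[
\bar h(1)\le(1+a+c)\,\bar f(1)\le\left(a+\tfrac43\right)e^{1/3}\,\bar f(0)\le4a\,\E\df(A_\Theta).
\]
Finally, \eqref{eq:tail} gives $\E\df(A_\Theta)\le\E\df(A_{e^{-\eps}\theta})+me^{-a\eps}$.
\end{proof}

\begin{remark}
In the other direction, $|Y(A_\theta)|\ge\corank(A_\theta)\ge\df(A_\theta)$. Take $a=2\eps^{-1}\log m$, which is allowed when $p\log^2m\le\eps^2/32$, with $m\ge2$ and $\eps\le1$. Then the expected number of gradients that cannot be recovered individually is determined by the matching deficiency, up to a factor $O(\eps^{-1}\log m)$, a factor $e^\eps$ in the response rate, and an additive term $O(\eps^{-1}\log m/m)$.
\end{remark}

\end{document}
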